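\documentclass[11pt]{amsart}
\usepackage{fullpage, amsmath, amssymb}

\title{Hamiltonian flow on locally complete intersections via the de Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Xsing}{X^{\mathrm{sing}}}
\newcommand{\Xsm}{X^{\mathrm{smth}}}
\newcommand{\HP}{\mathsf{HP}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
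\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\begin{abstract}
  Etingof and Schedler computed the coinvariants of Hamiltonian flow
  on an affine locally complete intersection with isolated
  singularities: their dimension is the top Betti number plus the sum
  of the Milnor numbers. The main point is that the $\cD$-module of the
  flow contains the maximal extension $H^0j_!\Omega$ of the
  intersection cohomology $\cD$-module.

  We give a short direct proof. The $\cD$-module of the flow is the top
  cohomology of an induced de Rham complex, and pulling back forms to a
  resolution retracts one of its submodules onto $H^0j_!\Omega$. This
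  replaces the original comparison of Euler characteristics in a
  smoothing, and applies to any normal isolated singularity with a
  volume form.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
We give a new proof of the theorem of Etingof and Schedler \cite{ES14}
which expresses the coinvariants of Hamiltonian flow through topological
cohomology and Milnor numbers. We state it first for surfaces, then in
any dimension, and then, in \S\ref{s:dm}, in its strongest form, which
concerns a $\cD$-module. The proof is outlined in \S\ref{ss:outline} and
carried out in \S\ref{s:pf}. It uses no smoothing. The companion theorem
on flatness in a smoothing is proved separately in \S\ref{s:flat}.
Numbered references to \cite{ES14} are to the arXiv version.

\subsection{Complete intersection surfaces}
Varieties may be complex algebraic or complex analytic, and in both cases
``affine'' means closed in some $\bA^m$. We write $H^i(X)$ for the
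topological cohomology of $X$ with complex coefficients, $\Xsing$ for the
singular locus, and $j:\Xsm\into X$ for the inclusion of the smooth
locus. The Milnor number of an isolated complete intersection singularity
$s$ is denoted $\mu_s$.

Let $X=\{f_1=\dots=f_k=0\}\subseteq\bA^{k+2}$ be an algebraic surface with
isolated singularities. It has the Jacobian Poisson bracket
\[
\{g,h\}=\frac{dg\wedge dh\wedge df_1\wedge\dots\wedge df_k}
{dx_1\wedge\dots\wedge dx_{k+2}},
\]
and its zeroth Poisson homology is $\HP_0(\cO_X)=\cO_X/\{\cO_X,\cO_X\}$.

\begin{theorem}[{\cite[Theorem 1.1]{ES14}}]\label{t:surf}
$\HP_0(\cO_X)\cong H^2(X)\oplus\bigoplus_{s\in\Xsing}\bC^{\mu_s}$.
\end{theorem}

\subsection{Generalization to locally complete intersections of any dimension}
From now on, $X$ has pure dimension $n\ge2$, is analytically locally a
complete intersection, and has finitely many singular points. In
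particular it is normal. We assume given a top polyvector field
$\Xi\in\Hom(\Omega^n_X,\cO_X)$ with no zeros on $\Xsm$. Each K\"ahler
$(n-2)$-form $\alpha$ defines a \emph{Hamiltonian vector field}
\[
\xi_\alpha(g):=\Xi(dg\wedge d\alpha).
\]
For affine $X$, let $H(X)$ be the Lie algebra of these vector fields. The
space of \emph{coinvariants} $(\cO_X)_{H(X)}$ is the quotient of the
global functions by the span of all $\xi_\alpha(g)$. For surfaces it is
$\HP_0(\cO_X)$, so the next result contains Theorem \ref{t:surf}.

\begin{theorem}[{\cite[Theorem 1.7]{ES14}}]\label{t:coinv}
If $X$ is affine, then
$(\cO_X)_{H(X)}\cong H^n(X)\oplus\bigoplus_{s\in\Xsing}\bC^{\mu_s}$.
\end{theorem}

The local summands have an intrinsic description. Let $\vol:=\Xi^{-1}$, a
volume form on $\Xsm$, and put $\omega_X:=\cO_X\cdot\vol$. By normality
$\omega_X=j_*\Omega^n_{\Xsm}$. Let $\tOm^p_X$ be the coherent sheaf of
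K\"ahler $p$-forms modulo those which vanish on $\Xsm$. We have
$\tOm^n_X\subseteq\omega_X$, because $\beta=\Xi(\beta)\vol$ for every
$n$-form $\beta$. Using analytic germs, set
\begin{equation}\label{e:vs}
V_s:=\omega_{X,s}/d\tOm^{n-1}_{X,s}.
\end{equation}

\begin{remark}\label{r:greuel}
Greuel \cite[Proposition 5.7.(iii)]{Gre} proved that
$H^n(\tOm^\bullet_{X,s})$ has dimension
$\mu_s-\dim(\omega_{X,s}/\tOm^n_{X,s})$. Equivalently,
\begin{equation}\label{e:greuel}
\dim V_s=\mu_s.
\end{equation}
The formal and quasihomogeneous cases of Theorem \ref{t:coinv} were
obtained from Greuel's work in \cite[\S5]{ES16}; see also \cite{AL}. The
proof in \cite{ES14} takes this formula as an input. We use it only to
convert $\dim V_s$ into $\mu_s$, and in \S\ref{ss:mu} we show how it too
can be recovered from our results.
\end{remark}

\section{The $\cD$-module of the flow and derived coinvariants}\label{s:dm}

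\subsection{The $\cD$-module $M(X)$}
In this section $X$ need not be affine. Locally, embed $X$ as a closed
subvariety of an affine space or polydisc $Y$, with coordinates
$x_1,\dots,x_m$. By a $\cD$-module on $X$ we mean a right $\cD_Y$-module
supported on $X$; by Kashiwara's equivalence this notion is independent of
the embedding and globalizes. A vector field $\xi$ on $X$ gives a section
$\sum_i\xi(x_i)\otimes\partial_i$ of $\cD_X:=\cO_X\otimes_{\cO_Y}\cD_Y$.
Following \cite{ES10,ES16}, let $M(X)$ be the quotient of $\cD_X$ by the
submodule generated by the Hamiltonian vector fields.

On $\Xsm$ this is the $\cD$-module $\Omega_{\Xsm}$ of volume forms (see
Lemma \ref{l:dr}). Adjunction therefore gives a canonical morphism
\[
N:=H^0j_!\Omega_{\Xsm}\longrightarrow M(X).
\]
Let $\delta_s$ be the delta-function $\cD$-module at $s$.

\begin{theorem}[{\cite[Theorem 2.15 and \S2.2]{ES14}}]\label{t:dm}
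The canonical morphism fits into an exact sequence
\[
0\to N\to M(X)\to\bigoplus_{s\in\Xsing}V_s\otimes\delta_s\to0,
\]
where $V_s\cong\bC^{\mu_s}$.
\end{theorem}

\begin{remark}
Our proof of exactness uses only that $X$ is normal, has isolated
singularities, and carries $\Xi$. So the sequence, with $V_s$ defined by
\eqref{e:vs}, is exact without the complete intersection hypothesis.

We do not consider the separate question of how many copies of $\delta_s$
split off from $M(X)$. For this see \cite[\S3]{ES14}, and for
hypersurfaces \cite{BS,Bit}.
\end{remark}

\subsection{Derived coinvariants and smoothings}
Let $\pi$ be the map from $X$ to a point. The derived coinvariants are
$\pi_iM(X):=H^{-i}(\pi_*M(X))$. For surfaces they form the Poisson-de Rham
homology.

\begin{corollary}\label{c:der}
We have $\pi_iM(X)\cong H^{n-i}(X)$ for $i\ne0,-1$, and there is an exact
sequence
\[
0\to H^n(X)\to\pi_0M(X)\to\bigoplus_{s\in\Xsing}V_s\to H^{n+1}(X)
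\to\pi_{-1}M(X)\to0.
\]
If $H^{n+1}(X)=0$, in particular if $X$ is affine, then
$\pi_0M(X)\cong H^n(X)\oplus\bigoplus_s\bC^{\mu_s}$.
\end{corollary}

\begin{remark}
This is \cite[Theorem 2.5 and Corollary 2.18]{ES14}, except that the
formula for $\pi_0M(X)$ is stated there for all nonaffine $X$ as well. In
that generality it must be replaced by the exact sequence, as Example
\ref{ex:quartic} shows.
\end{remark}

A \emph{smoothing} of $X$ is a flat family $\cX\to T$ with fiber $X$ at
$t=0$ which is smooth where $t\neq0$. Here $T$ is a neighborhood of $0$ in
the $t$-line, or the formal disc. Applying the definition of $M(X)$ to the
fiberwise Hamiltonian vector fields gives a family $\cM$ of $\cD$-modules
over $T$, with fibers $M(X_t)$.

\begin{theorem}[{\cite[Theorem 2.16 and \S2.2]{ES14}}]\label{t:flat}
The family $\cM$ is flat over $T$, and its fiber at $t\ne0$ is
$\Omega_{X_t}$.
\end{theorem}

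\subsection{Outline of the proof}\label{ss:outline}
The difficulty in Theorem \ref{t:dm} is the injectivity of $N\to M(X)$.
The following steps correspond to the subsections of \S\ref{s:pf}.
\begin{enumerate}
\item We identify $M(X)$ with the top cohomology of a complex of
  $\cD$-modules induced from the de Rham complex. The K\"ahler $n$-forms
  generate a submodule $M'\subseteq M(X)$.
\item By pulling back to a resolution, we map the complex of forms which
  restrict to zero on $\Xsing$ to the sheaf $j_!\bC$.
\item This gives a left inverse of $N\to M'$, so $N\to M(X)$ is injective.
\item The cokernel is read off from the presentation in step (1).
\item Taking cohomology gives Corollary \ref{c:der} and Theorem
  \ref{t:coinv}.
\end{enumerate}

\begin{remark}
In \cite{ES14}, injectivity and flatness are obtained together, by
computing the Euler characteristic of $\pi_*M(X)$ in two ways. That
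argument needs a smoothing, the constancy of the Euler characteristic in a
flat family of $\cD$-modules, the groups $\Ext^1(\IC(X),\delta_s)$, the
intersection homology of a compactified neighborhood of $s$, the topology
of the Milnor fiber and the link, and \eqref{e:greuel}. Steps (1)--(3) use
none of these; they use a resolution and the Poincar\'e lemma instead. The
later accounts \cite[\S8]{ES18} and \cite{BS} refer to \cite{ES14} for the
theorem, and we know of no other proof.
\end{remark}

\begin{remark}
The ingredients have a long history. Coinvariants were related to forms
modulo exact forms in \cite[\S5]{ES16}, and step (1) lifts that relation
to the induced $\cD$-modules of Saito \cite{Sai}. Step (2) is a version of
the theorem of Bloom and Herrera \cite{BH} that topological cohomology
splits off from de Rham cohomology. We prove it with a resolution, in the
manner of Du Bois \cite{DB}, rather than by integration. Integration on
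singular spaces plays a similar role in Sebastiani's proof \cite{Seb} that
the de Rham complex of an isolated hypersurface singularity is exact in
degree $n-1$. Our contribution is to observe that this splitting gives the
injectivity in Theorem \ref{t:dm}.
\end{remark}

\section{Recollections on $\cD$-modules}\label{s:rec}
We use the following general facts; see \cite{HTT}, and \cite{Kas84} for
the analytic setting. Write $\DR(L):=L\otimes^{\mathbf L}_{\cD_Y}\cO_Y$,
computed in the analytic topology, and let $\pH^i$ denote perverse
cohomology.
\begin{enumerate}
\item[(a)] If a bounded complex $C$ has holonomic cohomology, then
  $\DR(H^iC)=\pH^i\DR(C)$. The functor $\DR$ is an equivalence from
  regular holonomic modules to perverse sheaves. It sends $\Omega_{\Xsm}$
  to $\bC_{\Xsm}[n]$ and $\delta_s$ to the skyscraper sheaf $\bC_s$.
\item[(b)] A coherent module supported at $s$ is a finite sum of copies of
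  $\delta_s$. Regular holonomic modules are closed under coherent
  subquotients and extensions. They include $\delta_s$, $\IC(X)$, and the
  algebraic local cohomology modules $\cH^k_{[X]}(\Omega_Y)$.
\item[(c)] The module $N$ is regular holonomic with
  $\DR(N)=\pH^0(j_!\bC[n])$, and $\pi_*L=R\Gamma(X,\DR L)$ for regular
  holonomic $L$. (In the analytic setting these are the definitions of $N$
  and $\pi_*$.)
\end{enumerate}
Since $j_!\bC[n]$ lies in nonpositive perverse degrees, adjunction shows
that restriction to $\Xsm$ is a bijection
\begin{equation}\label{e:adj}
\Hom(N,L)\cong\Hom(\Omega_{\Xsm},j^*L)
\end{equation}
for every regular holonomic $L$ on $X$.

\section{Proof of Theorems \ref{t:coinv} and \ref{t:dm} and Corollary \ref{c:der}}
\label{s:pf}

\subsection{The de Rham presentation of $M(X)$}
Consider the following two complexes, in degrees $0,\dots,n$, with the de
Rham differential. Here $\mathcal I$ is the ideal of functions vanishing
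on $\Xsing$.
\begin{align*}
A&:=\bigl(\cO_X\to\tOm^1_X\to\dots\to\tOm^{n-1}_X\to\omega_X\bigr),\\
B&:=\bigl(\mathcal I\to\tOm^1_X\to\dots\to\tOm^{n-1}_X\to\tOm^n_X\bigr)
\subseteq A.
\end{align*}
Given an embedding $X\subseteq Y$, let $A_\cD:=A\otimes_{\cO_Y}\cD_Y$ and
$B_\cD:=B\otimes_{\cO_Y}\cD_Y$. These are complexes of coherent right
$\cD_Y$-modules, with differential
\[
\mathbf d(\eta\otimes P)=d\eta\otimes P+\sum_i(dx_i\wedge\eta)\otimes\partial_iP,
\]
which is well defined by the Leibniz rule. Since $\cD_Y$ is flat over
$\cO_Y$, the functor $-\otimes^{\mathbf L}_{\cD_Y}\cO_Y$ takes $A_\cD$ and
$B_\cD$ back to $A$ and $B$.

\begin{lemma}\label{l:dr}
\begin{enumerate}
\item[(i)] $H^n(A_\cD)=M(X)$, and $M':=H^n(B_\cD)$ is a submodule of
  $M(X)$.
\item[(ii)] Both complexes have holonomic cohomology. On $\Xsm$ it is
  $\Omega_{\Xsm}$ in degree $n$ and zero in other degrees.
\item[(iii)] $M(X)$, and hence $M'$, is regular.
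\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use $\vol$ to identify $A^n_\cD$ with $\cD_X$. For an $(n-2)$-form
$\alpha$,
\[
\mathbf d(d\alpha\otimes1)=\sum_i(dx_i\wedge d\alpha)\otimes\partial_i
=\sum_i\xi_\alpha(x_i)\vol\otimes\partial_i,
\]
which is the section of $\cD_X$ given by $\xi_\alpha$. The exact forms
$dx_{i_1}\wedge\dots\wedge dx_{i_{n-1}}$ generate $\tOm^{n-1}_X$ over
$\cO_Y$, so the sections $d\alpha\otimes1$ generate $A^{n-1}_\cD$ over
$\cD_Y$. Thus $H^n(A_\cD)=M(X)$. By flatness $B^n_\cD\subseteq A^n_\cD$,
and $B^{n-1}_\cD=A^{n-1}_\cD$ because $n\ge2$. Hence $M'\subseteq M(X)$.

(ii) On $\Xsm$ both complexes are the standard de Rham resolution of the
right $\cD$-module of volume forms, pushed forward to $Y$. The
characteristic varieties of their cohomology modules thus lie in the union
of the conormal bundle of $\Xsm$ and the fibers $T^*_sY$, $s\in\Xsing$.
This union has dimension $\dim Y$.

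(iii) Let $k$ be the codimension of $X$ in $Y$. Since $X$ is normal,
$\omega_X=\mathcal Ext^k_{\cO_Y}(\cO_X,\Omega_Y)$, which maps naturally to
$\cH:=\cH^k_{[X]}(\Omega_Y)$. The induced map $A^n_\cD\to\cH$ is, away from
$\Xsing$, the projection onto $\Omega_{\Xsm}$. Dividing by the image of
$A^{n-1}_\cD$, we get a map from $M(X)$ to a quotient of $\cH$ with kernel
supported on $\Xsing$. Now apply \S\ref{s:rec}(b).
\end{proof}

By (i), the formation of $M(X)$ commutes with analytification, which is
exact and faithful. Since Theorem \ref{t:dm} is local, we may assume in
\S\S\ref{ss:res}--\ref{ss:coker} that $X$ is a small analytic neighborhood
of a single singular point $s$.

\subsection{Pulling back to a resolution}\label{ss:res}

\begin{lemma}\label{l:ret}
In the derived category of sheaves of vector spaces on $X$, there is a
morphism $r:B\to j_!\bC$ which is an isomorphism on $\Xsm$.
\end{lemma}

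\begin{proof}
By \cite{Hir} there is a proper map $\rho:Z\to X$, with $Z$ smooth, which
is an isomorphism over $\Xsm$ and for which $E:=\rho^{-1}(s)$ is a divisor
with simple normal crossings. Let $\cK\subseteq\Omega^\bullet_Z$ be the
subcomplex of forms whose pullback to each component of $E$ is zero.

The stalk of $\cK$ at any point of $E$ is acyclic. Indeed, choose
coordinates $z_i$ centered at that point in which $E$ is a union of
coordinate hyperplanes. Put $a_\lambda(z)=\lambda z$ and
$\mathrm{Eu}=\sum z_i\partial_{z_i}$. The homotopy operator of the
Poincar\'e lemma,
\[
h\eta=\int_0^1a_\lambda^*(i_{\mathrm{Eu}}\eta)\,\frac{d\lambda}{\lambda},
\qquad dh+hd=\mathrm{Id}-a_0^*,
\]
commutes with pullback to linear subspaces, so it preserves $\cK$.
Moreover $a_0^*=0$ on $\cK$, since the functions in $\cK$ vanish at the
origin.

It follows that $\cK$ is a resolution of $j'_!\bC$, where
$j':Z\setminus E\into Z$. Since $\rho$ maps $E$ to the point $s$, pullback
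of forms sends $B$ into $\rho_*\cK$. We let $r$ be the composition
\[
B\xrightarrow{\ \rho^*\ }\rho_*\cK\to R\rho_*\cK\cong R\rho_*j'_!\bC=j_!\bC,
\]
where the last equality holds because $\rho$ is proper. Each arrow is an
isomorphism on $\Xsm$.
\end{proof}

\subsection{Injectivity of $N\to M(X)$}
By Lemma \ref{l:dr} and \S\ref{s:rec}(a), $\pH^0(B[n])=\DR(M')$. So
$\pH^0(r[n])$ corresponds to a morphism $M'\to N$ which is an isomorphism
on $\Xsm$. Since $M'$ and $M(X)$ agree on $\Xsm$, \eqref{e:adj} shows that
the canonical morphism factors as $N\to M'\subseteq M(X)$. The composition
\[
N\to M'\to N
\]
is an automorphism on $\Xsm$, and is therefore an automorphism, by
\eqref{e:adj} with $L=N$. Hence $N\to M(X)$ is injective.

\subsection{The cokernel}\label{ss:coker}
The quotient $M(X)/N$ is supported at $s$, so it is $W\otimes\delta_s$ for
a finite-dimensional space $W$. Consider the right exact functor
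\[
\Phi(L):=L_s\otimes_{\cD_{Y,s}}\cO_{Y,s}=H^0(\DR(L)_s).
\]
We have $\Phi(\delta_s)=\bC$. Also
$\Phi(N)^*=\Hom(\DR N,\bC_s)=\Hom(N,\delta_s)$, which is zero by
\eqref{e:adj}. Hence $W=\Phi(M(X))$. By Lemma \ref{l:dr}(i) this is the
cokernel of $d:\tOm^{n-1}_{X,s}\to\omega_{X,s}$, that is, $V_s$. With
\eqref{e:greuel}, this proves Theorem \ref{t:dm}. \qed

\subsection{Global cohomology}\label{ss:global}
We return to a general $X$.

\begin{proof}[Proof of Corollary \ref{c:der}]
The link of an isolated complete intersection singularity of dimension $n$
is $(n-2)$-connected \cite[Korollar 1.3]{Ham}. So $H^i_{\{s\}}(X,\bC)=0$
for $i<n$, and $\bC_X[n]$ is perverse. The cone of $j_!\bC[n]\to\bC_X[n]$
is $\bigoplus_s\bC_s[n]$, which lies in perverse degree $-n\le-2$.
Therefore
\begin{equation}\label{e:drn}
\DR(N)=\pH^0(j_!\bC[n])\cong\bC_X[n].
\end{equation}
Theorem \ref{t:dm} now gives an exact sequence of perverse sheaves
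\[
0\to\bC_X[n]\to\DR M(X)\to\bigoplus_sV_s\otimes\bC_s\to0,
\]
and the corollary is its long exact sequence of hypercohomology. If $X$ is
affine, it is a Stein space of dimension $n$, so $H^{n+1}(X)=0$ by
\cite{Nar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:coinv}]
It remains to check the known identity $\pi_0M(X)=(\cO_X)_{H(X)}$. Take
$Y=\bA^m$, and work in the algebraic or analytic category according to $X$.
By Lemma \ref{l:dr}, the complex $A_\cD[n]$ has cohomology $M(X)$ in degree
zero and sums of delta-function modules in negative degrees. The latter
contribute to $\pi_*$ only in negative degrees. Since coherent sheaves on
$X$ have no higher cohomology,
\[
\pi_0M(X)=H^0(\pi_*A_\cD[n])=\mathbf H^n(X,A)
=\Gamma(X,\omega_X)/d\,\Gamma(X,\tOm^{n-1}_X).
\]
Every global section of $\tOm_X^{n-1}$ lifts to $Y$, so it is a finite sum
of forms $g\,d\alpha$. As $d(g\,d\alpha)=\xi_\alpha(g)\vol$, the last
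quotient is $(\cO_X)_{H(X)}$.
\end{proof}

\begin{example}\label{ex:quartic}
The map $\pi_0M(X)\to\bigoplus_sV_s$ need not be onto when $X$ is not
affine. Let $X\subseteq\bP^3$ be the quartic $u^2v^2=x^4+y^4$. Its
dualizing sheaf is trivial, so $\Xi$ exists. The charts $U=\{u\ne0\}$ and
$U'=\{v\ne0\}$ are weighted cones, and their vertices $s,s'$ are the only
singular points of $X$. Cones are contractible, so $\pi_0M(U)=V_s$ and
$\pi_0M(U')=V_{s'}$.

Put $u=1$ on $U$, and let $\beta=dx\wedge dy/v\in\Gamma(U,\omega_X)$. A
class in $\pi_0M(X)$ with image $([\beta],0)$ would restrict to $[\beta]$
on $U$ and to $0$ on $U'$, so $\beta$ would be exact on $U\cap U'$. But
substituting $y=xz$ and $v=x^2w$ gives $\beta=(dx/x)\wedge(dz/w)$, with
$w^2=1+z^4$. This has a nonzero integral over
$\{|x|=1\}\times\gamma\subseteq U\cap U'$, where $\gamma$ is a loop on that
elliptic curve which avoids $w=0$ and has $\int_\gamma dz/w\neq0$. Hence
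$\dim\pi_0M(X)<\dim H^2(X)+\mu_s+\mu_{s'}$.
\end{example}

\section{Proof of Theorem \ref{t:flat}, and Greuel's formula}\label{s:flat}
The proofs in \S\ref{s:pf} do not depend on this section.

\subsection{Proof of Theorem \ref{t:flat}}\label{ss:flat}
The description of the fibers at $t\ne0$ is Lemma \ref{l:dr}. For flatness
we use the unmixedness theorem for maximal minors
\cite[Theorem 18.18]{Eis}: in a Cohen--Macaulay ring, if the ideal of
maximal minors of an $a\times b$ matrix, $a\le b$, has height $b-a+1$, then
all its associated primes have that height.

Locally write $\cX=\{F_1=\dots=F_k=0\}\subseteq Y\times T$, where $k=m-n$.
Let $(S,\mathfrak m)$ be the local ring of $\cX$ at a point $s$, and put
$R=S[p_1,\dots,p_m]$, where $p_i$ is the symbol of $\partial_i$. Let
$I\subseteq R$ be the ideal of maximal minors of the $(k+1)\times m$ matrix
formed by $(\partial F_a/\partial x_i)$ and the row $(p_i)$. Up to units,
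these minors are the symbols of the fiberwise Hamiltonian vector fields
$\xi_\alpha$ with $d\alpha=dx_{i_1}\wedge\dots\wedge dx_{i_{n-1}}$. The
order filtration therefore gives a surjection
\[
\sigma:R/I\onto\gr\cM_s.
\]

Where a $k\times k$ minor of $(\partial F_a/\partial x_i)$ is invertible,
$n$ of the $x_i$, followed by $F_1,\dots,F_k$, are fiberwise coordinates.
In these coordinates $I=(p_1,\dots,p_n)$, and the presentation of Lemma
\ref{l:dr}(i), with relative forms, gives
$\cM=\omega_{\cX/T}\otimes\bC[\partial_{F_1},\dots,\partial_{F_k}]$. So on
this locus $\sigma$ is bijective, and $R/I$ and $\cM$ are flat over $T$.

It remains to treat $s\in\Xsing$. The locus just considered is then all of
$\Spec S\setminus\{\mathfrak m\}$. Since $\mathfrak mR$ has height $n+1$,
the ideal $I$ has height $n=m-(k+1)+1$. The ring $R$ is Cohen--Macaulay, so
no associated prime of $I$ contains $\mathfrak mR$. In other words, no
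nonzero element of $R/I$ is killed by a power of $\mathfrak m$. Both
$\ker\sigma$ and the $t$-torsion of $R/I$ vanish away from $\mathfrak m$,
so both are zero. Thus $\gr\cM_s$ has no $t$-torsion, and neither has
$\cM_s$. This is the required flatness. \qed

\subsection{The Milnor number}\label{ss:mu}
For completeness we derive \eqref{e:greuel} without using Greuel's results
on the de Rham complex. Let $X=\{f_1=\dots=f_k=0\}$ near $s$, let $\ell$ be
a generic affine-linear function vanishing at $s$, and let $\mu'$ be the
Milnor number of $X\cap\{\ell=0\}$ at $s$. For a regular holonomic module
$L$, let $e(L)$ be the multiplicity of $T^*_sY$ in its characteristic
cycle. We need two classical results.
\begin{enumerate}
\item The L\^e--Greuel formula \cite{Le}: the maximal minors of the
  Jacobian matrix of $(f_1,\dots,f_k,\ell)$ generate an ideal of colength
  $\mu_s+\mu'$ in $\cO_{X,s}$.
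\item The number $e(L)$ is the total dimension of the cohomology of the
  stalk at $s$ of the vanishing cycle complex $\phi_\ell\DR(L)$
  \cite{Kas85,Gin}.
\end{enumerate}

Apply \S\ref{ss:flat} to the local smoothing $F_a=f_a-tc_a$, with generic
constants $c_a$. Since $t$ acts injectively on $\gr\cM_s=R/I$, we get
$\gr M(X)_s=R/(I,t)$. So $e(M(X))$ is the length of $R/(I,t)$ at the
generic point of $T^*_sY$. Near that point, $R/(I,t)$ is supported on
$T^*_sY$. By generic freeness over $\bC[p_1,\dots,p_m]$, its length is then
the dimension of its specialization at $p=d\ell$. Thus
$e(M(X))=\mu_s+\mu'$ by (1). (For the analogous multiplicity of the nearby
cycle sheaf of a hypersurface, see \cite{FKT}.)

By (2) and \eqref{e:drn}, $e(N)$ is the dimension of the reduced cohomology
of the Milnor fiber of $\ell|_X$. That fiber is also the Milnor fiber of
$X\cap\{\ell=0\}$, so $e(N)=\mu'$. Finally $e(\delta_s)=1$. The exact
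sequence of Theorem \ref{t:dm} and the isomorphism \eqref{e:drn} were both
proved without \eqref{e:greuel}, so we conclude that
\[
\dim V_s=e(M(X))-e(N)=\mu_s.
\]

\end{document}
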